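\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ejem}[teor]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Isocategorical groups over arbitrary fields]{Isocategorical groups over arbitrary fields:\\ a short proof and a correction}
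\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the classification of isocategorical finite groups over an arbitrary field. The main step is that a simple Galois algebra of a finite group $S$ has $|S|$ equivariant automorphisms only when these are the elements of $S$ themselves. The classification was formulated by Galindo in terms of torsor data. We show by examples that this formulation needs two corrections, prove the corrected theorem, and determine exactly when the original conclusions hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{1.}\ Finite groups $G$ and $G'$ are \emph{isocategorical} over a field $k$ when there is a $k$-linear monoidal equivalence $\Rep_k(G)\simeq\Rep_k(G')$. Over $\mathbb C$ such pairs were classified by Etingof and Gelaki \cite{EG}, by Davydov \cite{D1}, and by Izumi and Kosaki \cite{IK}. Over any field, the problem amounts to finding the $G$-Galois algebras $A$ with $|\Aut_G(A)|=|G|$. Galindo's classification theorem \cite[Theorem 3.9]{G} asserts that
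\begin{enumerate}[(i)]
\item every \emph{torsor datum} $(S,K,N,\sigma,\gamma)$ of $G$ defines such an algebra, and
\item every such algebra is defined by a torsor datum.
\end{enumerate}
Here $N\subseteq S$ are abelian normal subgroups of $G$, the extension $K|k$ is Galois with group $S/N$, and $(\sigma,\gamma)$ is a cocycle. All references to \cite{G} are to the arXiv text.

\textbf{2.}\ This theorem cannot be proved as printed, because both assertions have counterexamples. For (i), one has to require that $S/N$ be central in $G/N$, and this fails for a torsor datum of the symmetric group of order $6$ (Example \ref{ex:central}). For (ii), one has to drop the requirement that $N$ be a direct summand of $S$, which already fails for an algebra with $G=\Z/4\times\Z/2$ (Example \ref{ex:split}).

Theorem \ref{thm:main} is the classification with these two corrections, for every finite group and every field. It also shows that (i) and (ii) hold in precisely the cases where these two obstructions are absent (Corollary \ref{cor:printed}). The second correction remains necessary if one only asks which abstract groups are isocategorical (Proposition \ref{prop:F3}).

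\textbf{3.}\ The argument of \cite{G}, the only one we know over arbitrary fields, starts from the classification of all Galois algebras and their isomorphisms by Galindo and Medina \cite{GM}. That classification rests on Hopf--Galois theory. The equality $|\Aut_G(A)|=|G|$ is then analysed in terms of its cocycles.

We use none of this. For a simple $S$-Galois algebra $B$ we compare $S$ and $\Aut_S(B)$ as subgroups of $\Aut(B)$, and find in a few lines that they coincide whenever they have the same order. They commute with each other, so $S$ is then abelian. This gives a form of the theorem without cocycles: \emph{the algebras in question are those induced from $G$-invariant simple Galois algebras of abelian normal subgroups.} Cocycles enter only afterwards, as coordinates. Beyond linear algebra, the proof of Theorem \ref{thm:main} uses the Chinese remainder theorem, the Skolem--Noether theorem and the Galois theory of fields.

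\textbf{4.}\ Several ingredients are known, and we include their proofs. The criterion in Lemma \ref{lem:galois} goes back to Chase, Harrison and Rosenberg \cite{CHR}. The reduction to a simple factor and the strategy of counting automorphisms are Davydov's \cite{D1}, and were extended to arbitrary fields in \cite{GM,G}. The basis $\{u_x\}$ used below is that of \cite{GM}; for abelian groups see also Elduque and Kochetov \cite[Theorem 4.4]{EK}. The bound $|\Aut_S(B)|\le|S|$ and the normalization by Hilbert's Theorem 90 appear in \cite{G}. Proposition \ref{prop:induced} replaces the exact sequence of \cite[Proposition 3.1]{G} by a description close to one in \cite[Section 3]{D2}. What we add is the equality case of Proposition \ref{prop:simple}, the short route to the theorem that it opens, and the corrections.

\textbf{5.}\ Section \ref{sec:prel} contains two lemmas on Galois algebras and the notation for cocycles. The classification is proved in Section \ref{sec:main}, where it is also applied to formally real fields. Section \ref{sec:examples} contains the counterexamples and is not used in the proof.

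\section{Preliminaries}\label{sec:prel}

Throughout, $k$ is a field and $G$ is a finite group. Algebras are nonzero unital associative $k$-algebras, automorphisms are $k$-linear, and ideals are two-sided. A $G$-algebra is an algebra $A$ on which $G$ acts by automorphisms, and $\Aut_G(A)$ is the group of automorphisms commuting with this action.

\subsection{Galois algebras}

A $G$-algebra $A$ is \emph{Galois} if the map
\[
\can:A\otimes A\to\Map(G,A),\qquad a\otimes b\mapsto\big(g\mapsto a\,g(b)\big),
\]
is bijective. \emph{Galois coordinates} for $A$ are finitely many elements $a_i,b_i\in A$ with
\[
\sum_i a_i\,g(b_i)=\delta_{g,1}\qquad\text{for all }g\in G.
\]
If they exist, the action is faithful, and we regard $G$ as a subgroup of $\Aut(A)$.

\begin{lem}\label{lem:galois}
A $G$-algebra $A$ is Galois if and only if $\dim A=|G|$ and $A$ has Galois coordinates. In that case $A^G=k$, and the only proper $G$-stable ideal of $A$ is $0$.
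\end{lem}

\begin{proof}
Let $\can$ be bijective. Surjectivity provides Galois coordinates. For $c\in A^G$ we have $\can(c\otimes1)=\can(1\otimes c)$, so $c\in k$. Every $a\in A$ satisfies
\[
a=\sum_i a_i\sum_{g\in G}g(b_ia),
\]
and the inner sums lie in $A^G=k$. Thus the $a_i$ span $A$, and comparing dimensions in $\can$ gives $\dim A=|G|$. If $a$ lies in a proper $G$-stable ideal, the inner sums are scalars in that ideal, so $a=0$.

Conversely, given Galois coordinates, $\can$ sends $\sum_i aa_i\otimes h^{-1}(b_i)$ to the function $g\mapsto a\,\delta_{g,h}$. So $\can$ is onto, and it is bijective if $\dim A=|G|$.
\end{proof}

\subsection{Induced algebras}

For a subgroup $S\subseteq G$ and an $S$-algebra $B$, put
\[
\Ind_S^G(B)=\{r:G\to B\mid r(sx)=s(r(x))\text{ for all }s\in S,\ x\in G\},
\]
with pointwise product and action $(gr)(x)=r(xg)$. Evaluation at representatives of the cosets $Sx$ identifies this algebra with a product of $[G:S]$ copies of $B$.

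\begin{lem}\label{lem:ind}
\begin{enumerate}[(a)]
\item $\Ind_S^G(B)$ is $G$-Galois if and only if $B$ is $S$-Galois.
\item Let $A$ be a $G$-algebra whose only proper $G$-stable ideal is $0$. If $\m$ is a maximal ideal of $A$ with stabilizer $S$, then $A\cong\Ind_S^G(A/\m)$.
\end{enumerate}
In particular, every $G$-Galois algebra is induced from a simple Galois algebra of a subgroup.
\end{lem}

\begin{proof}
(a) The two dimension conditions of Lemma \ref{lem:galois} are equivalent. Evaluation at $1$ carries Galois coordinates of $\Ind_S^G(B)$ to Galois coordinates of $B$. Conversely, let $a_i,b_i$ be Galois coordinates of $B$. For each coset representative $y$ and each $b\in B$, let $b^y\in\Ind_S^G(B)$ be supported on $Sy$ with value $b$ at $y$. The value of $\sum_{y,i}a_i^y\,g(b_i^y)$ at a representative $y$ is $\sum_i a_i\,b_i^y(yg)$. This is $0$ unless $s=ygy^{-1}\in S$, and then it is $\sum_i a_i\,s(b_i)=\delta_{g,1}$.

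(b) The map $a\mapsto(x\mapsto x(a)+\m)$ is a homomorphism of $G$-algebras from $A$ to $\Ind_S^G(A/\m)$. Its kernel is a proper $G$-stable ideal, hence zero. It is onto by the Chinese remainder theorem, because distinct cosets $Sx$ give distinct maximal ideals $x^{-1}\m$.
\end{proof}

\subsection{Cocycles}

Let $S$ be a finite abelian group, $N\subseteq S$ a subgroup, and $K|k$ a Galois extension with a given identification $\Gal(K|k)=S/N$. A \emph{cocycle} is a pair of normalized functions $\sigma:N\times N\to K^*$ and $\gamma:S\times N\to K^*$ such that, for $x,y,z\in N$ and $s,t\in S$,
\begin{align*}
\sigma(x,y)\sigma(xy,z)&=\sigma(y,z)\sigma(x,yz),\\
s(\sigma(x,y))\gamma(s,xy)&=\sigma(x,y)\gamma(s,x)\gamma(s,y),\\
\gamma(st,x)&=s(\gamma(t,x))\gamma(s,x).
\end{align*}
These equations say exactly that the rules
\begin{equation}\label{eq:rules}
(cu_x)(du_y)=cd\,\sigma(x,y)u_{xy},\qquad s(cu_x)=s(c)\gamma(s,x)u_x\qquad(c,d\in K)
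\end{equation}
make $\bigoplus_{x\in N}Ku_x$ an $S$-algebra. We denote it by $B_{\sigma,\gamma}$; in \cite{G} it is written $A(K_\sigma[N],\gamma)$. The bicharacter $\Alt(\sigma)(x,y)=\sigma(x,y)/\sigma(y,x)$ satisfies
\begin{equation}\label{eq:alt}
u_xu_yu_x^{-1}=\Alt(\sigma)(x,y)\,u_y .
\end{equation}
Two pairs are \emph{cohomologous} if their quotient has the form
\[
\partial\eta=\Big(\frac{\eta(x)\eta(y)}{\eta(xy)},\ \frac{s(\eta(x))}{\eta(x)}\Big)
\]
for some $\eta:N\to K^*$. If $N$ and $S$ are normal subgroups of $G$, we put $\sigma^g(x,y)=\sigma(gxg^{-1},gyg^{-1})$ and $\gamma^g(s,x)=\gamma(gsg^{-1},gxg^{-1})$.

\section{The classification over an arbitrary field}\label{sec:main}

\subsection{Equivariant automorphisms}

Let $S$ be a finite group and $B$ a simple $S$-Galois algebra. The center $K$ of $B$ is a field. Let $N$ be the kernel of the action of $S$ on $K$. Since $K^S=k$, the extension $K|k$ is Galois with group $S/N$, and therefore $\dim_KB=|N|$.

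By the Skolem--Noether theorem, each $x\in N$ acts as conjugation by a unit $u_x$, which is unique up to $K^*$. We take $u_1=1$. Uniqueness gives $u_xu_y\in K^*u_{xy}$, and also
\begin{equation}\label{eq:lines}
\varphi(u_x)\in K^*u_{\varphi x\varphi^{-1}}\qquad\text{if }\varphi\in\Aut(B)\text{ and }\varphi x\varphi^{-1}\in N.
\end{equation}
The $u_x$ form a $K$-basis of $B$. Indeed, if $u=\sum_xc_xu_x$ with $c_x\in K$, and $a_i,b_i$ are Galois coordinates, then $\sum_ia_i\,u\,y^{-1}(b_i)=c_yu_y$ for every $y\in N$. So $u=0$ forces all $c_y=0$.

\begin{prop}\label{prop:simple}
Let $B$ be a simple $S$-Galois algebra. Then $|\Aut_S(B)|\le|S|$. Equality holds if and only if $S$ is abelian, and in that case $\Aut_S(B)=S$.
\end{prop}

\begin{proof}
Put $T=\Aut_S(B)$, and let $C$ be the group of $K$-linear automorphisms of $B$ that commute with $N$. By \eqref{eq:lines}, each element of $C$ has the form $u_x\mapsto\chi(x)u_x$ with $\chi\in\Hom(N,K^*)$. Hence $|C|\le|N/[N,N]|$. The restriction map $T\to\Gal(K|k)$ has kernel $T\cap C$, so
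\[
|T|\le|T\cap C|\,|S/N|\le|N|\,|S/N|=|S|.
\]

Suppose that $|T|=|S|$. Then the restriction map is onto, $C\subseteq T$, and $N$ is abelian. The last fact means that $N\subseteq C$, so $N\subseteq T$. Given $s\in S$, choose $t\in T$ that agrees with $s$ on $K$. Now $t$ commutes with $N$ because $N\subseteq S$, and $s$ commutes with $N$ because $N\subseteq T$. Therefore $t^{-1}s\in C\subseteq T$, and $s\in T$. Thus $S\subseteq T$, which says that $S$ is abelian.

Conversely, if $S$ is abelian then $S\subseteq T$, and the bound gives $S=T$.
\end{proof}

Now let $S$ be a subgroup of $G$, and consider the group
\[
W=\{(g,\varphi)\in N_G(S)\times\Aut(B)\mid \varphi s\varphi^{-1}=gsg^{-1}\text{ for all }s\in S\}
\]
and its subgroup $\Delta=\{(s,s)\mid s\in S\}$. Let $G_B$ be the image of $W$ in $G$. We call $B$ \emph{$G$-invariant} if $G_B=G$. This means that $S$ is normal and that twisting the action of $S$ by any $g\in G$ does not change the isomorphism class of the $S$-algebra $B$.

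\begin{prop}\label{prop:induced}
Let $B$ be a simple $S$-Galois algebra and $A=\Ind_S^G(B)$. The formula $\big((g,\varphi)r\big)(x)=\varphi(r(g^{-1}x))$ defines an isomorphism $W/\Delta\cong\Aut_G(A)$. Consequently
\begin{equation}\label{eq:count}
|\Aut_G(A)|=|G_B|\cdot\frac{|\Aut_S(B)|}{|S|}\le|G|.
\end{equation}
\end{prop}

\begin{proof}
The formula defines an action of $W$ on $A$ that commutes with $G$. The values of $r\in A$ on distinct cosets can be chosen independently, so $(g,\varphi)$ acts trivially exactly when $g\in S$ and $\varphi=g$.

Let $F\in\Aut_G(A)$. The map $r\mapsto(Fr)(1)$ is a surjection from a product of copies of the simple algebra $B$ onto $B$. It therefore equals $r\mapsto\varphi(r(g^{-1}))$ for some $g\in G$ and $\varphi\in\Aut(B)$. By equivariance, $(Fr)(x)=\varphi(r(g^{-1}x))$ for all $x$. The condition $(Fr)(s)=s((Fr)(1))$ now reads
\[
\varphi(r(g^{-1}s))=s\varphi(r(g^{-1}))\qquad\text{for all }r\in A,\ s\in S.
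\]
This forces $g^{-1}sg\in S$ and $\varphi\circ(g^{-1}sg)=s\circ\varphi$, so $(g,\varphi)\in W$.

Finally, the kernel of $W\to G_B$ is $\Aut_S(B)$. Together with Proposition \ref{prop:simple} this gives \eqref{eq:count}.
\end{proof}

\subsection{Bitorsor data}

The two propositions already give the classification. It remains to write it in coordinates.

\begin{defin}\label{def:datum}
A \emph{bitorsor datum} of $G$ over $k$ is a tuple $(S,K,N,\sigma,\gamma)$ such that
\begin{enumerate}[(D1)]
\item $N\subseteq S$ are abelian normal subgroups of $G$, and $K|k$ is a Galois extension with group $S/N$;
\item $k$ contains a primitive root of unity of order the exponent of $N$;
\item $(\sigma,\gamma)$ is a cocycle, $\gamma|_{N\times N}=\Alt(\sigma)$, and $\Alt(\sigma)$ is non-degenerate;
\item $(\sigma^g,\gamma^g)$ is cohomologous to $(\sigma,\gamma)$ for every $g\in G$;
\item $S/N$ is central in $G/N$.
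\end{enumerate}
A cocycle is \emph{split} if $S=N\oplus Q$ for some subgroup $Q$, the function $\sigma$ has values in $k^*$, and $\gamma$ is a pairing $S\times N\to k^*$ that is trivial on $Q\times N$.
\end{defin}

\begin{obs}
The \emph{torsor data} of \cite[Definition 3.3]{G} are the tuples that satisfy (D1)--(D4) and whose cocycle is split.
\end{obs}

\begin{lem}\label{lem:coord}
Let $S$ be a finite abelian group.
\begin{enumerate}[(a)]
\item Up to isomorphism, the simple $S$-Galois algebras are the algebras $B_{\sigma,\gamma}$ for which \textup{(D2)} and \textup{(D3)} hold. The center of such an algebra is $K$.
\item If $S$ is normal in $G$, such an algebra is $G$-invariant if and only if $N$ is normal in $G$ and \textup{(D4)} and \textup{(D5)} hold.
\item If $S=N\oplus Q$, the $u_x$ can be rescaled so that $Q$ fixes them, and the cocycle is then split.
\end{enumerate}
\end{lem}

\begin{proof}
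(a) Let $B=\bigoplus_x Ku_x$ be simple and $S$-Galois. As $S$ is abelian, \eqref{eq:lines} shows that it preserves each line $Ku_x$. So the structure of $B$ has the form \eqref{eq:rules}. Since $N$ acts faithfully, and $x$ acts as conjugation by $u_x$, we get (D3). Applying $s\in S$ to \eqref{eq:alt} shows that $\Alt(\sigma)$ has values in $K^S=k$. Hence $N$ embeds in $\Hom(N,k^*)$, which gives (D2).

Conversely, assume (D2) and (D3). The group $N$ acts on $B_{\sigma,\gamma}$ by inner automorphisms, and it acts on the lines $Ku_y$ through pairwise distinct characters. So the center is $K$, and a nonzero ideal contains one of these lines, hence a unit. Thus $B_{\sigma,\gamma}$ is simple, of dimension $|S|$. By (D2), $|N|$ is invertible in $k$. If $a_j,b_j$ are Galois coordinates of the field extension $K|k$, then
\[
\sum_{j}\sum_{y\in N}\frac{a_ju_y^{-1}}{|N|}\;s(u_yb_j)=\Big(\sum_ja_j\,s(b_j)\Big)\Big(\frac1{|N|}\sum_{y\in N}\gamma(s,y)\Big)=\delta_{s,1}.
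\]
Indeed, the first factor is $0$ for $s\notin N$ and $1$ for $s\in N$, and for $s\in N$ the second is $\delta_{s,1}$ by (D3). Lemma \ref{lem:galois} now applies.

(b) Let $(g,\varphi)\in W$. The restriction $\varphi|_K$ lies in the abelian group $S/N$, so $s$ and $gsg^{-1}=\varphi s\varphi^{-1}$ agree on $K$ for every $s\in S$. Invariance therefore implies $[G,S]\subseteq N$, which says that $N$ is normal and (D5) holds. We may thus assume $[G,S]\subseteq N$.

After multiplying $\varphi$ by an element of $S$, we may take it to be $K$-linear. By \eqref{eq:lines}, it then has the form $u_x\mapsto\eta(x)u_{gxg^{-1}}$. By \eqref{eq:rules}, a $K$-linear bijection of this form is multiplicative and satisfies $\varphi s=(gsg^{-1})\varphi$ for all $s$ if and only if $(\sigma,\gamma)=\partial\eta\cdot(\sigma^g,\gamma^g)$. So $G_B=G$ is equivalent to (D4).

(c) The group $Q\cong\Gal(K|k)$ acts semilinearly on each line $Ku_x$. By Hilbert's Theorem 90 it fixes a nonzero vector there, which we take as $u_x$. Then $\sigma$ has values in $K^Q=k$, and $\gamma(xq,y)=\Alt(\sigma)(x,y)$ for $x,y\in N$ and $q\in Q$.
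\end{proof}

\begin{teor}\label{thm:main}
Let $G$ be a finite group, $k$ a field, and $A$ a $G$-algebra over $k$. The following are equivalent.
\begin{enumerate}[(a)]
\item $A$ is $G$-Galois and $|\Aut_G(A)|=|G|$.
\item $A\cong\Ind_S^G(B)$, where $S$ is an abelian normal subgroup of $G$ and $B$ is a $G$-invariant simple $S$-Galois algebra.
\item $A\cong\Ind_S^G(B_{\sigma,\gamma})$ for a bitorsor datum $(S,K,N,\sigma,\gamma)$.
\end{enumerate}
The subgroups $S$ and $N$ depend only on $A$. The cocycle can be chosen split if and only if $N$ is a direct summand of $S$.
\end{teor}

\begin{proof}
By Lemma \ref{lem:ind}, $A$ is Galois if and only if $A\cong\Ind_S^G(B)$ with $B$ simple and $S$-Galois. By \eqref{eq:count} and Proposition \ref{prop:simple}, we then have $|\Aut_G(A)|=|G|$ if and only if $G_B=G$ and $S$ is abelian. So (a) and (b) are equivalent. Parts (a) and (b) of Lemma \ref{lem:coord} show that (b) and (c) are equivalent.

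As $S$ and $N$ are normal, $S$ is the stabilizer of every maximal ideal of $A$, and $N$ is the kernel of the action of $G$ on the center of $A$. The last assertion follows from Lemma \ref{lem:coord}(c).
\end{proof}

The next corollary gives the exact range of validity of \cite[Theorem 3.9]{G}.

\begin{corol}\label{cor:printed}
\begin{enumerate}[(i)]
\item The algebra $A=\Ind_S^G(B_{\sigma,\gamma})$ of a torsor datum satisfies $|\Aut_G(A)|=|G|$ if and only if $S/N$ is central in $G/N$.
\item A $G$-Galois algebra $A$ with $|\Aut_G(A)|=|G|$ comes from a torsor datum if and only if its subgroup $N$ is a direct summand of $S$.\qed
\end{enumerate}
\end{corol}

To pass to representation categories we use a theorem of Schauenburg \cite[Corollary 5.7]{Sch}, in the following special case: \emph{$G$ and $G'$ are isocategorical over $k$ if and only if some $k$-algebra carries commuting actions of $G$ and $G'$ and is Galois for both.}

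\begin{corol}\label{cor:groups}
Finite groups $G$ and $G'$ are isocategorical over $k$ if and only if $G'\cong\Aut_G(\Ind_S^G(B_{\sigma,\gamma}))$ for some bitorsor datum of $G$ over $k$.
\end{corol}

\begin{proof}
If $A$ is Galois for commuting actions of $G$ and $G'$, then $G'\subseteq\Aut_G(A)$ and $|G'|=\dim A=|G|$. By \eqref{eq:count}, $G'=\Aut_G(A)$, and Theorem \ref{thm:main} applies.

Conversely, let $A=\Ind_S^G(B)$ come from a bitorsor datum, and put $H=\Aut_G(A)=W/\Delta$. Since $G_B=G$, the group $H$ permutes the simple factors of $A$ transitively. The stabilizer of the maximal ideal $\{r\mid r(1)=0\}$ consists of the classes of the pairs $(1,\varphi)$ with $\varphi\in\Aut_S(B)=S$. By Lemma \ref{lem:ind}, $A\cong\Ind_S^H(B)$ as an $H$-algebra, and so $A$ is $H$-Galois.
\end{proof}

\begin{obs}
The group $G'$ can be written down. Choose pairs $(g,\varphi_g)\in W$ with $\varphi_g$ depending only on $gS$. They form a transversal of $\Delta$ in $W$. Hence $G'$ is the set $G$ with the product
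\[
g*h=b(g,h)\,gh,\qquad b(g,h)=\varphi_{gh}\varphi_h^{-1}\varphi_g^{-1}\in S.
\]
This is the form that the answer takes over $\mathbb C$ in \cite[Theorem 1.3]{EG}.
\end{obs}

\subsection{Formally real fields}

Neither obstruction occurs over a real closed field, and we recover \cite[Corollary 3.15(2)]{G}.

\begin{corol}
Over a real closed field, both parts of \cite[Theorem 3.9]{G} hold as printed. Two finite groups are isocategorical over a given formally real field if and only if they are isocategorical over $\Q$.
\end{corol}

\begin{proof}
Let $k$ be real closed. Then $|S/N|\le2$, so (D5) is automatic, and $N$ has exponent at most $2$ by (D2). If $s\in S\setminus N$, then $K=k(i)$, and $s^2\in N$ multiplies $u_x$ by $\gamma(s,x)s(\gamma(s,x))$. This scalar is positive and equal to $\pm1$. Hence $s^2=1$ and $S=N\oplus\langle s\rangle$. Corollary \ref{cor:printed} gives the first assertion.

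For the second, isocategorical groups remain so under field extension. It is therefore enough to descend from a real closed field $k$ to $\Q$. Let $B$ be the algebra of a bitorsor datum over $k$, and let
\[
E=\Big\{u\in\bigcup_xKu_x\ \Big|\ u^2=\pm1\Big\}.
\]
This is a group, since the $u_x$ commute up to sign. It meets each line $Ku_x$ in one coset of $\{\pm1\}$ if $K=k$, and in one coset of $\{\pm1,\pm i\}$ if $K=k(i)$. So the $\Q$-span $B_0$ of $E$ is a subalgebra with $B_0\otimes_\Q k=B$. By \eqref{eq:lines}, $B_0$ is stable under $\varphi$ for every $(g,\varphi)\in W$. Thus $B_0$ is a simple $S$-Galois algebra over $\Q$ with the same group $W$ as $B$. Proposition \ref{prop:induced} and Corollary \ref{cor:groups} finish the proof.
\end{proof}

\section{Examples showing that the corrections are needed}\label{sec:examples}

\begin{ejem}\label{ex:central}
Let $G$ be the symmetric group of order $6$ and $S$ its subgroup of order $3$. Let $N=1$, let $K|k$ be a cyclic cubic extension, and let $\sigma=\gamma=1$. This is a torsor datum, with $B=K$. A transposition inverts $S$, whereas $\Aut(K)=S$ centralizes it. So $G_B=S$, and \eqref{eq:count} gives $|\Aut_G(\Ind_S^G(K))|=3\neq|G|$.

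This contradicts part (i) of \cite[Theorem 3.9]{G}. The proof there overlooks that twisting by $g\in G$ may change the identification of $S/N$ with $\Gal(K|k)$.
\end{ejem}

\begin{ejem}\label{ex:split}
Let $k$ contain a primitive fourth root of unity $i$ and a non-square $a$; for instance, $k=\F_5$ and $a=2$. Let $G=\langle s\rangle\times\langle t\rangle\cong\Z/4\times\Z/2$ act on
\[
A=k\langle u,v\rangle/(u^4-a,\ v^2-1,\ uv+vu)
\]
by $s(u)=iu$, $s(v)=v$, $t(u)=u$ and $t(v)=-v$. The eight basis monomials $m=u^jv^l$ are units and afford the eight characters of $G$. So the pairs $(m^{-1}/8,\,m)$ are Galois coordinates, and $A$ is Galois. As $G$ is abelian, $G\subseteq\Aut_G(A)$, and equality holds by \eqref{eq:count}.

The center of $A$ is the field $k(u^2)=k(\sqrt a)$. Hence $S=G$ and $N=\langle s^2,t\rangle\cong(\Z/2)^2$. This subgroup is not a direct summand of $G$, so $A$ comes from no torsor datum. This contradicts part (ii) of \cite[Theorem 3.9]{G}, and the splitting asserted in \cite[Lemma 3.7]{G}.
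\end{ejem}

One might hope that torsor data still produce every group isocategorical to $G$, as stated in \cite[Corollary 3.10]{G}. They do not. The involution argument in Step 2 below is due to Griess \cite{Gr}.

\begin{prop}\label{prop:F3}
There are groups $G$ and $G'$, isocategorical over $\F_3$, such that $G'$ is not isomorphic to $\Aut_G(A)$ for any algebra $A$ defined by a torsor datum of $G$ over $\F_3$.
\end{prop}

\begin{proof}
Let $(V,q)$ be a non-degenerate quadratic space of dimension $8$ over $\F_2$. Fix $z\in V$ with $q(z)=1$, and let $R$ be its stabilizer in $\Omega(V,q)$. The action on $z^\perp/\langle z\rangle$ identifies $R$ with $\Sp_6(2)$ \cite[Proposition 4.1.7]{KL}. The groups $\Sp_6(2)$ and $\Sp_8(2)$ are simple. They are transitive on nonzero vectors, so they preserve no nonzero quadratic form on their natural modules.

For $x\notin z^\perp$, let $t_x$ be the product of the reflections in $z$ and in a nonsingular vector of $\langle x,z\rangle^\perp$. It is an involution in $R$, and $t_x(x)=x+z$. It follows that every nonzero $R$-submodule $U\subseteq V$ contains $z$. Otherwise $U$ would lie in $z^\perp$ and map isomorphically onto $z^\perp/\langle z\rangle$, and $q|_U$ would be a nonzero invariant form.

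\emph{Step 1: the groups.} Let $N=V_1\oplus V_2$ be the orthogonal sum of two copies of $V$, and let $z_j\in V_j$ be the copies of $z$. The group $P=P_1\times P_2$, with $P_1=\Sp(V_1)$ and $P_2=R$, acts on $N$. Choose a bicharacter $\sigma:N\times N\to\{\pm1\}$ such that $\Alt(\sigma)$ is the symplectic form of $N$. Let $D=\bigoplus_x\F_{81}u_x$ be the corresponding twisted group algebra. On $D$, the group $N$ acts by conjugation, and the Frobenius automorphism $f$ acts on the coefficients. Put
\[
B=D^{z_2f^2},\qquad S=(N\times\langle f\rangle)/\langle z_2f^2\rangle .
\]
Then $B$ is the direct sum of the $\F_9$-lines $B\cap\F_{81}u_x$. By Lemma \ref{lem:coord}(a), it is a simple $S$-Galois algebra over $\F_3$ with center $\F_9$. Every element of $S\setminus N$ has square $z_2$.

Each $p\in P$ lifts to an $\F_{81}$-linear automorphism $\varphi_p$ of $D$ with $\varphi_p(u_x)\in\{\pm1,\pm i\}u_{px}$, where $i\in\F_9$ and $i^2=-1$. To define it, let $x$ run over a basis of $N$ and choose the scalars so that the squares $u_x^2=\pm1$ are preserved. An $\F_{81}$-linear automorphism that preserves every line $\F_{81}u_x$ belongs to $N$. Hence $\varphi_p$ is unique up to $N$ and normalizes $N\times\langle f\rangle$. It commutes with $z_2f^2$, so it acts on $B$.

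Let $G'\subseteq\Aut(B)$ be generated by $S$ and the $\varphi_p$. Then $G'/S=P$ acts on $S$, and we put $G=S\rtimes P$. The algebra $B$ is $G$-invariant. The group $W$ is the fibre product of $G$ and $G'$ over $P$, so $W/\Delta\cong G'$. Therefore $G$ and $G'$ are isocategorical over $\F_3$.

\emph{Step 2: neither $P_1$ nor $P_2$ lifts to a subgroup of $G'$.} Otherwise a copy of $R$ acts on $B$ and induces its natural action on some $V_j$. Being perfect, it acts $\F_9$-linearly and fixes the line of $z_j$ pointwise. Take $x\in V_j$ not orthogonal to $z_j$, take $a\ne0$ on the line of $x$, and put $b=t_x(a)$. Then $ab\neq0$ lies on the line of $z_j$, but $t_x(ab)=ba=-ab$. This is a contradiction.

\emph{Step 3: no torsor datum gives $G'$.} Suppose that $(S',K',N',\sigma',\gamma')$ does. Let $B'$, $W'$ and $\Delta'$ be the associated algebra and groups. By Corollary \ref{cor:printed}, the datum satisfies (D5). We have $S'\subseteq S$, since $P$ has no nontrivial abelian normal subgroup. By (D2), $N'$ has exponent at most $2$, so $N'\subseteq N$.

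Suppose that $P_j$ centralizes $N'$. It also centralizes $S'/N'$ and is perfect, so it centralizes $S'$. The pairs $(p,\id)$ with $p\in P_j$ then lift $P_j$ to $W'/\Delta'\cong G'$. This contradicts Step 2, because in both groups $P$ is the quotient by the solvable radical, and $P_1\not\cong P_2$. Hence $[P_j,N']$ is a nonzero submodule of $V_j$ for $j=1,2$. It follows that $V_1\subseteq N'$ and $z_2\in N'$.

A complement of $N'$ in $S'$ cannot contain an element with square $z_2$. So $S'\subseteq N$, and $N'$ has a complement $Q$ in $S'$ with $Q\subseteq V_2$. By Lemma \ref{lem:coord}(c), choose a basis $u'_x$ of $B'$ fixed by $Q$. If $(p,\varphi)\in W'$ with $p\in P_1$, then $\varphi$ commutes with $Q$, and so $\varphi(u'_x)=\pm u'_{px}$. Thus $x\mapsto(u'_x)^2\in\{\pm1\}$ is a $P_1$-invariant quadratic form on $N'$ with polar form $\Alt(\sigma')$. It must be trivial on $V_1$. Moreover, $V_1=[P_1,V_1]$ is orthogonal to the $P_1$-fixed subspace $N'\cap V_2$. So $V_1$ lies in the radical of $\Alt(\sigma')$, contrary to (D3).
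\end{proof}

\end{document}
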